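\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}
\title[Minimal links and Gaeta's theorem]{Minimal links and the even liaison classes that satisfy Gaeta's theorem}
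\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link of a subscheme $X \subset \PP^n$ is {\em minimal} if it uses a complete intersection of least degree through $X$. By a theorem of Gaeta, minimal links take any arithmetically Cohen-Macaulay (ACM) subscheme of codimension two to a complete intersection. Migliore and Nagel constructed particular even liaison classes in which minimal links need not lead to a minimal element, and they asked for which classes of space curves they always do. We answer this question in every dimension and codimension.

Consider a non-ACM class of codimension two, and let $s \le t$ be the degrees of the minimal link of one of its minimal elements. We show that every member of the class is minimally linked to a minimal element if and only if $t-s \le 2$, and that the links can be chosen arbitrarily if and only if $t=s$. For curves in $\PP^3$ we compute $t-s$ from the Hartshorne-Rao module, and we find smooth connected counterexamples whenever $t-s \ge 3$.

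In codimension at least three the analog of Gaeta's theorem fails in {\em every} even liaison class. Furthermore, in any class where it fails there are subschemes whose iterated minimal links all stay arbitrarily far from the minimal elements.
\end{abstract}

\maketitle


\section{Introduction}

Liaison began as a method for replacing a given space curve by a simpler one. The obvious way to attempt this is to link by a complete intersection that is as small as possible, and to repeat. The purpose of this paper is to determine the even liaison classes in which this procedure succeeds. We work over an algebraically closed field $k$ of arbitrary characteristic. All links are by complete intersections, and all subschemes are equidimensional and without embedded components. We refer to \cite{migbook} for the general theory.

Let $X \subset \PP^n$ have codimension $c$, and let $a_i$ be the least integer such that the forms of degree $\le a_i$ in $I_X$ generate an ideal of codimension $\ge i$. We call $(a_1,\dots,a_c)$ the {\em type} of $X$. The ideal $I_X$ contains regular sequences of these degrees, and a link by such a sequence is a {\em minimal link} of $X$. The type of the residual is at most that of $X$ in each entry. We say that $X$ is {\em minimally linked} to $Y$ if a finite (possibly empty) sequence of minimal links leads from $X$ to $Y$.

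The subschemes that one hopes to reach are the {\em minimal elements} of the even liaison class $\cL$ of $X$. If $\cL$ is not arithmetically Cohen-Macaulay (ACM), these are the members $X_0$ whose intermediate cohomology modules have the leftmost shift. Each $X \in \cL$ then has a {\em height} $h \ge 0$, defined by $H^i_*(\cI_X) \cong H^i_*(\cI_{X_0})(-h)$ for $1 \le i \le \dim X$. In the licci class we take the complete intersections as the minimal elements. In the other ACM classes one may take the members of least degree, or those with the fewest generators; our results hold with either convention. We say that $\cL$ has the {\em Gaeta property} if each of its members is minimally linked to a minimal element.

Gaeta \cite{gaeta} proved that the ACM subschemes of codimension two form a class with this property. Huneke, Migliore, Nagel and Ulrich \cite{HMNU} showed that the licci class does not have it when $c \ge 3$. For non-ACM subschemes, Migliore and Nagel obtained the following result.

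\begin{theorem}[{\cite[Theorem 1.2]{MN}}] \label{thm-MN}
For all $c \ge 2$ and $d \ge 1$ there is a non-degenerate, locally Cohen-Macaulay, non-ACM subscheme of dimension $d$ in $\PP^{c+d}$ that is not minimally linked to a minimal element of its even liaison class.
\end{theorem}

Their examples come from one family of cyclic modules, together with hypersurface sections. In the opposite direction, they proved the Gaeta property for the classes of curves in $\PP^3$ whose Hartshorne-Rao module is concentrated in one degree \cite[Theorem 5.2]{MN}. They then asked which classes of space curves have the property \cite[Question 5.5]{MN}.

It turns out that a single integer decides the matter. If $\cL$ is a non-ACM class of codimension two, then all its minimal elements have the same type $(s,t)$. We call
\[
\delta(\cL) = t-s
\]
the {\em gap} of $\cL$. Our main result replaces the existence statement of Theorem \ref{thm-MN} by a classification.

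\begin{theorem} \label{thm-main}
Let $\cL$ be an even liaison class of subschemes of codimension $c$ in $\PP^n$, where $2 \le c \le n$. Then $\cL$ has the Gaeta property if and only if $c=2$ and either $\cL$ is the ACM class or $\delta(\cL) \le 2$.

In all other cases, for each integer $m$ there is a non-degenerate $X \in \cL$ such that every subscheme to which $X$ is minimally linked has degree at least $m$, has an ideal with at least $m$ minimal generators, and (if $\cL$ is not ACM) has height at least $m$.
\end{theorem}

In codimension two one can also ask whether the choice of the minimal links matters. The obstruction is a pair of non-minimal subschemes joined by a link that is minimal for both. Curves admitting a link that is minimal in both directions were considered by Gaeta, and Migliore \cite{thesis}, who called them locally minimal, asked when they are minimal (see the introduction of \cite{MN}). The gap also determines the classes in which this is always so.

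\begin{theorem} \label{thm-codim2}
Let $\cL$ be a non-ACM even liaison class of codimension two.
\begin{itemize}
\item[(a)] If $\delta(\cL)=0$, then every sufficiently long sequence of minimal links starting from a given member of $\cL$ reaches a minimal element.
\item[(b)] If $\delta(\cL) \in \{1,2\}$, then every member of $\cL$ is minimally linked to a minimal element. However, some infinite sequence of minimal links starting in $\cL$ never reaches one.
\item[(c)] If $\delta(\cL) \ge 3$, then for each $h \ge 1$ there is an $X \in \cL$, obtained from a minimal element by $h$ basic double links, such that all subschemes to which $X$ is minimally linked have height $h$.
\end{itemize}
\end{theorem}

The gap is easy to compute (Proposition \ref{prop-gap}). For instance, a class of non-ACM arithmetically Buchsbaum curves in $\PP^3$ has the Gaeta property exactly when its module has diameter at most three. We also show that each class of space curves with gap at least three contains smooth connected counterexamples (Proposition \ref{prop-smooth}).

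We now describe the proofs and their sources. Our bookkeeping uses the function $\eta$ of Nollet \cite{nollet2}, which is non-negative because of the Lazarsfeld-Rao property. As in \cite{HMNU} and \cite{MN}, the negative results come from families that are closed under minimal links. These are built in Section \ref{sec-closed} by iterating the basic double link used in \cite[Theorem 3.3]{MN}. The positive results, in Section \ref{sec-codim2}, rest on the observation that minimal links which do not lower the type can still be used to move an $N$-type resolution into general position. Here we exchange sections of a module one at a time, as Rao did in \cite{rao2} with links of large degree. In Section \ref{sec-higher} we show that every class of codimension $c \ge 3$ contains a codimension two class of gap three on a suitable complete intersection of codimension $c-2$. Section \ref{sec-curves} contains the applications to curves.

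\tableofcontents


\section{Background from liaison theory} \label{sec-background}

Let $R = k[x_0,\dots,x_n]$. In order to treat all codimensions together, we work in this section and the next over a ring $A = R/\fa$, where $\fa$ is generated by a regular sequence of $c-2$ forms. Thus $A$ is Gorenstein of dimension at least three, and $A=R$ if $c=2$. The ideals of $A$ that we link are homogeneous and unmixed of codimension two.

\begin{notation}
For a graded module $M$ we write $[M]_j$ for its component of degree $j$, $M_{\le j}$ for the submodule generated by the elements of degree $\le j$, $H_M(z)$ for its Hilbert series, and $M^*$ for its $A$-dual. The symbol $\chi(l \ge j)$ denotes $1$ if $l \ge j$ and $0$ otherwise.
\end{notation}

An {\em $N$-type resolution} of $I$ is a graded exact sequence $0 \to P \to N \to I \to 0$, where $P$ is free, $N$ is finitely generated and reflexive, and $\Ext^1_A(N,A)=0$. Suppose that $I$ is linked to $J$ by forms $f,g$ of degrees $a,b$. The mapping cone procedure (see \cite{PS}, \cite[Section 3]{nagel}) gives the following two facts.
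\begin{itemize}
\item[(N1)] If $J/(f,g)$ is generated by elements of degrees $d_1,\dots,d_r$, then $I$ has an $N$-type resolution in which $P$ has a basis of degrees $a+b-d_1,\dots,a+b-d_r$.
\item[(N2)] Each $N$-type resolution of $I$ yields an exact sequence
\[
0 \to N^*(-a-b) \to P^*(-a-b) \oplus A(-a) \oplus A(-b) \to J \to 0.
\]
\end{itemize}
By (N2) and Schanuel's lemma, $I$ determines $N$ up to free summands, and two consecutive links of degrees $(a,b)$ and $(a',b')$ replace $N$ by $N(a+b-a'-b')$, again up to free summands.

Now fix an ideal $I_0$ with an $N$-type resolution $0 \to P_0 \to N_0 \to I_0 \to 0$ in which $N_0$ is not free. Then each ideal $I$ that is evenly linked to $I_0$ in $A$ has a resolution
\begin{equation} \label{eq-res}
0 \to P \to N_0 \oplus F \to I(h) \to 0
\end{equation}
with $P$ and $F$ free. The integer $h$ is unique by the Krull-Schmidt theorem, and we call it the height of $I$ over $I_0$. A double link as above adds $a'+b'-a-b$ to $h$, and it shifts the intermediate cohomology modules to the right by the same amount. Put
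\begin{equation} \label{eq-eta}
\eta_I(l) = \rk (P_0 \oplus F)_{\le l} - \rk P_{\le l} \qquad (l \in \mathbb Z).
\end{equation}
This function has finite support, since $P$ and $P_0 \oplus F$ have the same rank. Comparing Hilbert series, we get
\begin{equation} \label{eq-hilb}
z^{-h} H_I - H_{I_0} = (1-z) H_A \cdot \sum_l \eta_I(l) z^l,
\end{equation}
so $\eta_I$ does not depend on the resolutions chosen. For $A=R$ it is the function studied in \cite[Section 3]{nollet2}, with the argument shifted by $h$.

\begin{lemma} \label{lem-eta}
Let $I$ have height $h$ over $I_0$.
\begin{itemize}
\item[(a)] $\sum_l \eta_I(l) = h$.
\item[(b)] Let $f \in I$ have degree $e$, and let $\ell$ be a linear form such that $\ell,f$ is a regular sequence. Then the basic double link $I' = \ell I + (f)$ has height $h+1$, and $\eta_{I'}$ is obtained from $\eta_I$ by adding $1$ at $l = e-h-1$.
\item[(c)] If $\eta_I \ge 0$, then $\dim [I]_{j+h} \ge \dim [I_0]_j + \eta_I(j)$ for all $j$, with equality if $\eta_I(l)=0$ for all $l<j$.
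\end{itemize}
\end{lemma}

\begin{proof}
Since $I$ and $I_0$ have codimension two, $H_I/H_A - 1$ and $H_{I_0}/H_A-1$ vanish to order two at $z=1$. Dividing (\ref{eq-hilb}) by $(1-z)H_A$ and letting $z \to 1$ gives (a). For (b), recall that $(f,g):I = (f,\ell g):I'$ for a general $g \in I$ of large degree, and that there is an exact sequence $0 \to A(-e-1) \to I(-1) \oplus A(-e) \to I' \to 0$. Part (c) holds because $(1-z)H_A$ has non-negative coefficients and constant term $1$.
\end{proof}

Suppose next that $I_0$ is linked to $J_0$ by forms $g_1,g_2$ of degrees $s \le t$. By (N2), the module in an $N$-type resolution of $J_0$ is not free either: otherwise $I_0$ would have a free resolution of length one, and $N_0$ would be free. Let $\cM$ and $\cM'$ be the even liaison classes of $I_0$ and $J_0$ in $A$. Heights and the functions $\eta$ are taken over $I_0$ in $\cM$ and over $J_0$ in $\cM'$. If the two classes coincide, we regard them as separate copies that are interchanged by a link.

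\begin{lemma} \label{lem-link}
Let $I \in \cM$, of height $h$, be linked by forms of degrees $a,b$ to $J \in \cM'$, of height $h'$. Then
\begin{equation} \label{eq-heights}
h+h' = a+b-s-t,
\end{equation}
and for all $l$ we have
\begin{equation} \label{eq-link}
\begin{split}
\eta_J(s+t-1-l) = \eta_I(l) &+ \chi(l \ge s) + \chi(l \ge t) \\
&- \chi(l \ge a-h) - \chi(l \ge b-h).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Choose a chain of links $J_0 \sim I_0 \sim \dots \sim I \sim J$. Then $h$ and $h'$ are alternating sums of the degrees used in this chain. In $h+h'$ all terms cancel except those of the first and last link, which gives (\ref{eq-heights}).

With the notation of (\ref{eq-res}), put
\[
Q = P \oplus A(h-a) \oplus A(h-b), \qquad Q_0 = P_0 \oplus F \oplus A(-s) \oplus A(-t).
\]
By (N2), the modules $J(h')$ and $J_0$ are quotients of $Q^*(-s-t)$ and $Q_0^*(-s-t)$, respectively, and both kernels are isomorphic to $(N_0 \oplus F)^*(-s-t)$. Hence $\eta_J(s+t-1-l)$ is the number of basis elements of $Q$ of degree $>l$, minus the same number for $Q_0$. As $Q$ and $Q_0$ have equal rank, this is $\rk (Q_0)_{\le l} - \rk Q_{\le l}$.
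\end{proof}

\begin{definition}
The linked ideals $I_0,J_0$ form a {\em minimal pair} of type $(s,t)$ if both have initial degree $s$, the module $N_0$ is not free, and $\eta_I \ge 0$ for all $I$ in $\cM$ and in $\cM'$.
\end{definition}

For $A=R$, minimal pairs are supplied by the structure theory of Rao \cite{rao2}, Martin-Deschamps and Perrin \cite{MDP}, and Ballico, Bolondi and Migliore \cite{BBM}. In the generality stated here it is proved in \cite{nollet1}; see also \cite{nagel}, and the summary in \cite[Theorems 1.10, 1.20, 1.21 and Proposition 3.9]{nollet2}.

\begin{theorem} \label{thm-LR}
Let $\cL$ be a non-ACM even liaison class of codimension two in $\PP^n$, and let $X_0$ be a minimal element of $\cL$.
\begin{itemize}
\item[(a)] The ideal $I_{X_0}$ has an $N$-type resolution in which $N_0$ has no free summand. A subscheme of codimension two belongs to $\cL$ if and only if its ideal has a resolution of the form (\ref{eq-res}).
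\item[(b)] Each $X \in \cL$ of height $h$ has the Hilbert function of a subscheme obtained from $X_0$ by $h$ basic double links.
\item[(c)] $X_0$ is directly linked to a minimal element $Y_0$ of the residual class.
\end{itemize}
\end{theorem}

Let $s \le t$ be the degrees of the link in (c). Heights are non-negative, so (\ref{eq-heights}) shows that $X_0$ and $Y_0$ both have type $(s,t)$, and that every minimal link of either one produces a minimal element. By (b) and Lemma \ref{lem-eta}(b), their ideals form a minimal pair. Moreover, $s$ is independent of $X_0$ by (b), and $s+t$ is independent of $X_0$ by (\ref{eq-heights}). Thus the gap is well defined, and it is the same for $\cL$ and its residual class.


\section{Families that are closed under minimal links} \label{sec-closed}

The following result is the source of the counterexamples in Theorems \ref{thm-main} and \ref{thm-codim2}(c).

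\begin{proposition} \label{prop-closed}
Let $I_0,J_0$ be a minimal pair of type $(s,t)$ in $A$. For $h \ge 0$, let $\cT_h$ be the set of ideals $I$ of height $h$ in $\cM$ or $\cM'$ such that $\eta_I$ vanishes outside the interval $[s+1,t-2]$ and $I$ contains a regular sequence of degrees $s+h,t+h$.
\begin{itemize}
\item[(a)] Each $I \in \cT_h$ has initial degree $s+h$, and each regular sequence in $I$ of degrees $a \le b$ satisfies $b \ge t+h$.
\item[(b)] If $I \in \cT_h$ is linked to $J$ by forms of degrees $s+h,t+h$, then $J \in \cT_h$ and $\eta_J(l) = \eta_I(s+t-1-l)$.
\item[(c)] Each function $[s+1,t-2] \to \mathbb Z_{\ge 0}$ with sum $h$ equals $\eta_I$ for some $I \in \cT_h$ that is obtained from $I_0$ by $h$ basic double links.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The initial degree is given by Lemma \ref{lem-eta}(c). Suppose that $b<t+h$. Then $s \le a-h \le b-h \le t-1$. Let $J$ be the residual of $I$. Taking $l = t-1$ in (\ref{eq-link}) gives $\eta_J(s) = 1-2 <0$, a contradiction.

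(b) This is immediate from Lemma \ref{lem-link}.

(c) We may assume that $h \ge 1$. List the points of the support, with multiplicities, as $l_1 \le \dots \le l_h$. Choose general linear forms $u,\ell_1,\dots,\ell_h$, and set
\[
I^{(0)} = I_0, \qquad I^{(j)} = \ell_j I^{(j-1)} + (f_j), \quad \text{where } f_j = u^{l_j+j-s} g_1 .
\]
Each $f_j$ is a multiple of $f_{j-1}$ (of $g_1$, if $j=1$), so these are basic double links. By Lemma \ref{lem-eta}(b), the ideal $I = I^{(h)}$ has the required function $\eta_I$. Put $\lambda = \ell_1 \cdots \ell_h$. Then $I$ contains the forms
\[
\lambda g_1 \quad \text{and} \quad \lambda g_2 + u^{t+h-s} g_1,
\]
of degrees $s+h$ and $t+h$. A prime ideal containing both of them contains one of $(\lambda,u)$, $(\lambda,g_1)$, $(g_1,g_2)$. Hence they form a regular sequence.
\end{proof}

\begin{corollary} \label{cor-large}
Assume that $t-s \ge 3$ and $h \ge 1$. Let $\cT_h^{\circ} \subset \cT_h$ consist of the ideals $I$ such that $\eta_I$ is supported at a single point. Then $\cT_h^{\circ}$ meets $\cM$, and it is closed under links of degrees $s+h,t+h$. If $I \in \cT_h^{\circ}$, then $\deg A/I \ge h$ and $I$ has at least $h-(n+1)\dim [R]_t$ minimal generators.
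\end{corollary}

\begin{proof}
The first two assertions follow from parts (c) and (b) of the proposition. For the last one we may assume by symmetry that $I \in \cM$. By part (c), $I$ has the Hilbert function of an ideal obtained from $I_0$ by $h$ basic double links, and each of these raises the degree. If $\eta_I(l) = h$, then Lemma \ref{lem-eta}(c) gives $\dim [I]_{l+h} \ge h$ and $\dim [I]_{l+h-1} = \dim [I_0]_{l-1} \le \dim [R]_t$. This yields the stated bound already for the generators of degree $l+h$.
\end{proof}

In Section \ref{sec-higher} the ring $A$ will not be reduced, and we will need a direct way to recognize minimal pairs. The next lemma adapts the minimality criterion of Lazarsfeld and Rao \cite{LR}.

\begin{lemma} \label{lem-criterion}
Let $I_0$ have initial degree $s$, and let it be linked to $J_0$ by forms $g_1,g_2$ of degrees $s \le t$. Assume that $J_0/(g_1,g_2)$ vanishes in degrees $<t$. Then $N_0$ is not free, and $\eta_I \ge 0$ for every $I$ that is evenly linked to $I_0$ in $A$.
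\end{lemma}

\begin{proof}
By (N1) we may take $P_0$ to be generated in degrees $\le s$. The ideal $I_0$ is not free, and its minimal first syzygies have degrees $>s$. Hence $N_0$ is not free.

Consider the resolution (\ref{eq-res}) of $I$. In degrees $<s$ the modules $N_0$ and $P_0$ agree. So for $l<s$ we have $P_{\le l} \subset (P_0 \oplus F)_{\le l}$, and thus $\eta_I(l) \ge 0$.

Now let $l \ge s$, and put $N' = N_0 \oplus F_{\le l}$. This module contains $P_{\le l}$, and at each minimal prime of $A$ it is free of rank $\rk (P_0 \oplus F)_{\le l}+1$. If $\eta_I(l)<0$, then comparing lengths shows that $N'/P_{\le l}$ vanishes at all minimal primes. On the other hand, it is a submodule of $(N_0 \oplus F)/P_{\le l}$. The latter is an extension of $I(h)$ by the free module $P/P_{\le l}$, so all its associated primes are minimal primes of $A$. It follows that $N' = P_{\le l}$. Then $N_0$ is free, a contradiction.
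\end{proof}


\section{The extension of Gaeta's theorem in codimension two} \label{sec-codim2}

In this section $A=R$, and $\cL$ is a non-ACM even liaison class of codimension two. We fix a minimal pair $I_0,J_0$ as in Theorem \ref{thm-LR}, linked by forms $g_1,g_2$ of degrees $s \le t$. We do not distinguish between a subscheme and its ideal. All statements apply equally to the residual class.

\begin{definition}
An ideal $I \in \cL$ is {\em terminal} if every ideal to which it is minimally linked has the same type as $I$.
\end{definition}

Minimal links do not increase the type, so every member of $\cL$ is minimally linked to a terminal ideal. The goal of this section is to identify these ideals.

\begin{theorem} \label{thm-terminal}
An ideal $I \in \cL$ is terminal if and only if $\eta_I$ vanishes outside the interval $[s+1,t-2]$.
\end{theorem}

We begin with bounds for the type.

\begin{lemma} \label{lem-type}
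Let $I \in \cL$ have height $h$ and type $(a,b)$.
\begin{itemize}
\item[(a)] We have $a \le s+h$, and $\eta_I(l) = 0$ for $l<a-h$.
\item[(b)] If $v \ge t$ and $\eta_I(l)=0$ for all $l>v$, then $b \le v+h$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma \ref{lem-eta}(c).

For (b), note that $J_0$ has initial degree $s$, so by (N1) we may take $P_0$ to be generated in degrees $\le t$. After canceling common summands in (\ref{eq-res}), we may also assume that the matrix of $P \to F$ has no unit entries. Suppose that $F \neq F_{\le v}$, and let $e>v$ be the largest degree of a basis element of $F$. The corresponding projection $N_0 \oplus F \to R(-e)$ does not vanish on $P$, because $I$ has no free summand. So $P$ has a basis element of degree $>e$. Since $(P_0 \oplus F)_{\le e} = P_0 \oplus F$, this means that $\eta_I(e)>0$, contrary to our hypothesis.

Thus $F = F_{\le v}$. It follows that $(I/I_{\le v+h})(h)$ is a quotient of $N_0/(N_0)_{\le v}$, which in turn is a quotient of $I_0/(g_1,g_2)$. Its support therefore has codimension at least two, and so $I_{\le v+h}$ has codimension two.
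\end{proof}

\begin{proposition} \label{prop-locmin}
Let $I \in \cL$ have height $h$, and suppose that $I$ is linked to $J$ by a link that is minimal for both ideals. Then $J$ has height $h$, both ideals have type $(s+h,t+h)$, and $\eta_J(s+t-1-l) = \eta_I(l)$ for all $l$. Furthermore, $\eta_I$ vanishes outside $[s,t-1]$.
\end{proposition}

\begin{proof}
Let $(a,b)$ be the common type, and let $h'$ be the height of $J$. If $l \ge b-h$, then $s+t-1-l < a-h'$ by (\ref{eq-heights}), and so $\eta_J(s+t-1-l)=0$ by Lemma \ref{lem-type}(a). Suppose that $b-h>t$. Then (\ref{eq-link}) gives $\eta_I(l)=0$ for all $l \ge b-h$, and Lemma \ref{lem-type}(b) with $v=b-h-1$ gives the contradiction $b \le b-1$. Hence $b \le t+h$.

By symmetry and Lemma \ref{lem-type}(a), both $a-s$ and $b-t$ are at most $\min\{h,h'\}$. Their sum is $h+h'$, so all four numbers are equal. Now (\ref{eq-link}) gives the formula for $\eta_J$. The last assertion follows because both $\eta_I$ and $\eta_J$ vanish for $l<s$.
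\end{proof}

It remains to exclude the endpoints $s$ and $t-1$. This cannot be done by numerical arguments alone, since it requires a good choice of links. We will use the following standard fact.

\begin{lemma} \label{lem-open}
Let $N$ be a finitely generated graded reflexive $R$-module, and let $Q$ be a graded free module. The maps $Q \to N$ of degree zero that are injective with torsion-free cokernel form a Zariski open set. If $\rk Q = \rk N-1$, then such a cokernel is a twist of $R$ or of an unmixed ideal of codimension two.
\end{lemma}

\begin{proof}
Put $\rho = \rk N - \rk Q$. The condition implies that the cokernel is free of rank $\rho$ at all primes of codimension $\le 1$. The converse also holds: the map is then injective for reasons of rank, and the cokernel has positive depth at the remaining primes because $Q$ and $N$ have depth $\ge 2$ there. So the condition says that the $\rho$-th Fitting ideal of the cokernel has codimension at least two. This is open by the semicontinuity of fiber dimension.

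If $\rho=1$, the cokernel is a twist of $R$ or of an ideal of codimension $\ge 2$. It has depth $\ge 2$ at all primes of codimension $\ge 3$, which gives the last assertion.
\end{proof}

We are ready for the key step.

\begin{proposition} \label{prop-exchange}
If $I \in \cL$ is terminal, then $\eta_I(s)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-locmin}, $I$ has type $(a,b) = (s+h,t+h)$, where $h$ is its height. Take a resolution (\ref{eq-res}), and put $N = N_0 \oplus F$ and $T = P_0 \oplus F$. The quotients $N/P = I(h)$ and $N/T = I_0$ vanish in degrees $<s$. Hence $B = N_{\le s-1}$ is a direct summand of both free modules $P$ and $T$. Write
\[
P = B \oplus Re_1 \oplus \dots \oplus Re_r \oplus C,
\]
where $r \ge 0$, the $e_i$ have degree $s$, and $C$ is generated in degrees $>s$.

Suppose that $\eta_I(s)>0$. By (\ref{eq-eta}), $T$ has at least $r+1$ basis elements of degree $s$. Choose general elements $w_0,\dots,w_r \in [N]_s$. Then the sums
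\begin{align*}
Q &= B \oplus Rw_0 \oplus \dots \oplus Rw_r, \\
P^{(i)} &= B \oplus Rw_1 \oplus \dots \oplus Rw_i \oplus Re_{i+1} \oplus \dots \oplus Re_r \oplus C \qquad (0 \le i \le r)
\end{align*}
are direct, and the quotient of $N$ by each of them is torsion-free. Indeed, each of these conditions is open by Lemma \ref{lem-open}. The condition on $Q$ holds if the $w_j$ are basis elements of $T$, and the condition on $P^{(i)}$ holds if $w_j = e_j$ for $1 \le j \le i$.

The module $N/P^{(i)}$ has the same Hilbert function as $I(h)$. By Lemma \ref{lem-open} we may therefore identify it with $K_i(h)$, where $K_i$ is an unmixed ideal of codimension two and $K_0 = I$.
\smallskip

{\em Claim 1}: $I$ is minimally linked to each $K_i$.
\smallskip

Assume that this is true for $K_{i-1}$. Then $K_{i-1}$ is terminal of type $(a,b)$. If $w_i \in P^{(i-1)}$, then $P^{(i)} = P^{(i-1)}$ and there is nothing to prove. Otherwise the image $f$ of $w_i$ in $K_{i-1}$ is a non-zero form of degree $a$. Choose $x \in [N]_t$ whose image $g \in [K_{i-1}]_b$ is prime to $f$. Let $f'$ and $g'$ be the images of $e_i$ and $x$ in $K_i$. Since
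\[
P^{(i-1)} + Rw_i + Rx = P^{(i)} + Re_i + Rx,
\]
we have $K_{i-1}/(f,g) \cong K_i/(f',g')$. Taking annihilators, we obtain
\[
J := (f,g):K_{i-1} = (f',g'):K_i .
\]
The ideal $(f',g')$ contains $JK_i$, so $f',g'$ is a regular sequence of degrees $a,b$. As $K_i$ is unmixed, this sequence links $J$ to $K_i$. The link from $K_{i-1}$ to $J$ is minimal. Hence $J$ has type $(a,b)$, and the link from $J$ to $K_i$ is minimal as well. This proves Claim 1.
\smallskip

In particular, $K_r$ has type $(a,b)$. Now let $f$ be the image of $w_0$ in $K_r$. It is non-zero because the sum defining $Q$ is direct. Choose $x \in [N]_t$ whose image $g \in [K_r]_b$ is prime to $f$, and put $J = (f,g):K_r$.
\smallskip

{\em Claim 2}: The type of $J$ is not $(a,b)$.
\smallskip

Let $\{p_j\}$ be a basis of $P^{(r)}$ consisting of $w_1,\dots,w_r$ and homogeneous bases of $B$ and $C$. The element $gw_0-fx$ maps to zero in $K_r$, so there are forms $y_j$ with
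\begin{equation} \label{eq-relation}
gw_0 - fx = \sum_j y_j p_j .
\end{equation}
If $\xi \in N$ has image $q \in K_r$, then $qw_0 - f\xi$ and $qx - g\xi$ lie in $P^{(r)}$, and
\[
q(gw_0-fx) = g(qw_0-f\xi) - f(qx-g\xi) \in (f,g)P^{(r)}.
\]
Thus all the $y_j$ lie in $J$. Notice also that $\deg y_j = b+s-\deg p_j<b$ when $p_j \in C$.

Suppose that an irreducible factor $\pi$ of $f$ divides all $y_j$ with $p_j \in C$. Then (\ref{eq-relation}) shows that
\[
gw_0 - \sum_{p_j \notin C} y_jp_j \ \in \ Q \cap \pi N = \pi Q,
\]
where the equality holds because $N/Q$ is torsion-free. But $w_0$ and the $p_j \notin C$ form a basis of $Q$, so $\pi$ divides $g$. This is impossible. Therefore no irreducible factor of $f$ divides all forms of degree $<b$ in $J$. If $a<b$, it follows that $J_{\le b-1}$ has codimension two. If $a=b$, it follows that $J$ has initial degree $<a$. This proves Claim 2.
\smallskip

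The two claims together contradict the assumption that $I$ is terminal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-terminal}]
Let $I$ be terminal, and let $J$ be the residual in a minimal link. Then $J$ is terminal too. By Propositions \ref{prop-locmin} and \ref{prop-exchange}, the function $\eta_I$ vanishes outside $[s,t-1]$, and we have $\eta_I(s)=0$ and $\eta_I(t-1) = \eta_J(s) = 0$.

Conversely, suppose that $\eta_I$ vanishes outside $[s+1,t-2]$, and let $h$ be the height of $I$. Lemma \ref{lem-type}, with $v=t$, shows that $I \in \cT_h$. By Proposition \ref{prop-closed}, all members of $\cT_h$ have type $(s+h,t+h)$, and $\cT_h$ is closed under minimal links.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-codim2}]
Write $\delta = t-s$. A minimal link takes a minimal element of the residual class to a minimal element of $\cL$, so it does not matter in which of the two classes we reach height zero.

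(a) If $\delta=0$, the interval $[s,t-1]$ is empty. By Proposition \ref{prop-locmin} and Lemma \ref{lem-eta}(a), every minimal link of an ideal of positive height strictly lowers the type. This can happen only finitely often.

(b) If $\delta \le 2$, the interval $[s+1,t-2]$ is empty, so terminal ideals have height zero by Theorem \ref{thm-terminal}. This proves the first assertion. For the second, choose general linear forms $\ell,u$, and put
\[
I = \ell I_0 + (ug_1), \qquad J = \ell J_0 + (u^{\delta} g_1), \qquad \fc = (\ell g_1,\ \ell g_2 + u^{\delta+1}g_1).
\]
Then $I$ and $J$ have height one, and $\fc$ is a complete intersection contained in both. The forms $\ell^2 g_2$ and $u^{\delta+1}g_1^2$ lie in $\fc$, and $I_0J_0 \subset (g_1,g_2)$, so $IJ \subset \fc$. The degrees of $I$ and $J$ add up to $st+(s+1)+t = (s+1)(t+1)$, and hence $\fc$ links $I$ to $J$.

Since $s<t$, the forms of degree $<t$ in $I_0$ have a common factor, which divides $g_1$. This factor divides all forms of degree $\le t$ in $I$. The same argument applies to $J$, and both ideals have initial degree $s+1$. Thus both have type $(s+1,t+1)$, and going back and forth between them is an infinite sequence of minimal links.

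(c) If $\delta \ge 3$, the interval $[s+1,t-2]$ is not empty, and Proposition \ref{prop-closed} gives the result.
\end{proof}


\section{No class of codimension at least three has the Gaeta property} \label{sec-higher}

In higher codimension we are free to choose the ring $A$, and this allows us to create a gap in any class.

\begin{lemma} \label{lem-pair}
Let $\cL$ be an even liaison class of codimension $c \ge 3$ in $\PP^n$. Then there are a complete intersection $\fa$ of codimension $c-2$, containing no linear form, and a minimal pair $I_0,J_0$ of some type $(s,s+3)$ in $A = R/\fa$, such that the preimage of $I_0$ in $R$ defines a member of $\cL$.
\end{lemma}

\begin{proof}
If $K \subset R$ has codimension $c$, and $\fc \subset K$ is generated by a regular sequence of $c$ forms whose degrees add up to $D$, then
\begin{equation} \label{eq-ext}
(\fc:K)/\fc \cong \Ext^c_R(R/K,R)(-D).
\end{equation}
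So $\fc:K$ agrees with $\fc$ in all degrees less than $D-\kappa$, where $\kappa$ depends only on $K$.

Let $K$ be the ideal of a member of the residual class of $\cL$. Choose $s$ larger than the degrees of the minimal generators of $K$, and put $t=s+3$. Let $g_1,\dots,g_c \in K$ be general forms, where $g_1$ and $g_2$ have degrees $s$ and $t$, and $g_3,\dots,g_c$ have degrees much larger than $t$. (Here we use that $c \ge 3$.) Then
\[
I = (g_1,\dots,g_c):K
\]
belongs to $\cL$, and it agrees with $(g_1,g_2)$ in degrees $\le t$. Applying (\ref{eq-ext}) to $I$, we see that for $e \gg 0$ the ideal
\[
J = (g_1,\dots,g_{c-1},g_c^e):I
\]
also agrees with $(g_1,g_2)$ in degrees $\le t$. Put $\fa = (g_3,\dots,g_{c-1},g_c^e)$, $I_0 = I/\fa$ and $J_0 = J/\fa$. These two ideals are linked in $A$ by $g_1,g_2$, and Lemma \ref{lem-criterion} applies to each of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
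Let $c=2$. The ACM class has the Gaeta property by \cite{gaeta}. For the other classes the assertions follow from Theorem \ref{thm-codim2}, Proposition \ref{prop-closed}(a) and Corollary \ref{cor-large}.

Now let $c \ge 3$. Take $\fa$, $I_0$ and $J_0$ as in Lemma \ref{lem-pair}, and put $t = s+3$. Let $d_1 \le \dots \le d_{c-2}$ be the degrees of the generators of $\fa$, and choose $h \ge 1$ with $s+h>d_{c-2}$. For $I \subset A$, write $\tilde I$ for its preimage in $R$. A link in $A$ lifts to a link in $R$, so $\tilde I \in \cL$ whenever $I \in \cM$.

We claim that the family $\{\tilde I \mid I \in \cT_h^{\circ}\}$ is closed under minimal links in $R$. Let $I \in \cT_h^{\circ}$, and let $f_1,\dots,f_c \in \tilde I$, ordered by degree, define a minimal link. Their degrees are bounded, entry by entry, by
\[
(d_1,\dots,d_{c-2},s+h,t+h),
\]
because $\tilde I$ contains a regular sequence of these degrees. By Proposition \ref{prop-closed}(a), $\tilde I$ agrees with $\fa$ in degrees $<s+h$. Hence $(f_1,\dots,f_{c-2})$ is a complete intersection inside $\fa$, of the same codimension and of no larger degree. It must then be equal to $\fa$. So the link is the lifting of a link of $I$ in $A$. By Proposition \ref{prop-closed}(a) again, the latter has degrees $s+h,t+h$. The claim now follows from Corollary \ref{cor-large}.

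Let $X \in \cL$ be defined by $\tilde I$, where $I \in \cT_h^{\circ} \cap \cM$. It is non-degenerate. If $h$ is large, then by Corollary \ref{cor-large} all members of the family have degree at least $m$ and at least $m$ minimal generators. Finally, their intermediate cohomology modules are those of $\tilde I_0$ or $\tilde J_0$, shifted $h$ places to the right. So if $\cL$ is not ACM, they all have height at least $h$ in their even liaison classes in $\PP^n$.
\end{proof}

The subschemes just constructed are not reduced. As in \cite[Remark 3.9]{MN}, a further link of large degree remedies this, provided that the class satisfies the obvious necessary condition.

\begin{corollary}
Suppose that $3 \le c<n$ and that some member of $\cL$ is generically a complete intersection. Then the subscheme $X$ in Theorem \ref{thm-main} can be chosen to be integral.
\end{corollary}

\begin{proof}
We carry out the above construction for the residual class, taking for $K$ the ideal of the given member of $\cL$. The general forms $g_1,\dots,g_c$ generate $K$ at its minimal primes. So the first link is geometric, and $\tilde I_0$ is generically a complete intersection. This property is preserved by the basic double links of Proposition \ref{prop-closed}(c), since the $\ell_j$ are general. Thus the closed family has a member $Y$ in the residual class that is generically a complete intersection.

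Link $Y$ to $X \in \cL$ by $c$ general forms of degree $d \gg 0$. Then $X$ and $Y$ have no common component, and $X \setminus Y$ is smooth and irreducible by Bertini's theorem. Hence $X$ is integral. By (\ref{eq-ext}), $I_X$ agrees with the linking complete intersection in degrees $\le d$, so the only minimal link of $X$ leads back to $Y$. The degree of $X$, and its height in the non-ACM case, grow with $d$. If $Z$ is the residual in a minimal link of $Y$, then (\ref{eq-ext}) shows that $I_Z$ needs at most $c$ more generators than $I_X$. So for large $h$ and $d$, the required bounds hold for $X$ as well.
\end{proof}


\section{Computing the gap, and curves in $\PP^3$} \label{sec-curves}

We return to the setting of Section \ref{sec-codim2}. For a finitely generated graded $R$-module $N$ of positive rank, let $\tau(N)$ be the least integer $j$ such that the support of $N/N_{\le j}$ has codimension at least two.

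\begin{proposition} \label{prop-gap}
Let $N$ be any twist of the module $N_0$ of Theorem \ref{thm-LR}(a), and let $E$ be its first syzygy module. Then
\[
\delta(\cL) = \tau(N)+\tau(E^*).
\]
\end{proposition}

\begin{proof}
The right-hand side does not change under twisting, so let $N=N_0$. By (N1), $I_0$ has a resolution (\ref{eq-res}) with $P$ generated in degrees $\le t$. Comparing Hilbert series gives $P \cong P_0 \oplus F$, so $P_0$ is generated in degrees $\le t$ too. Hence the surjection $N_0/(N_0)_{\le j} \to I_0/(I_0)_{\le j}$ is bijective for $j=t$. Since $I_0$ has type $(s,t)$, we get $\tau(N_0)=t$. Similarly $\tau(N_0')=t$, where $N_0'$ is the corresponding module for $J_0$.

Let $G \to N_0$ be the minimal free cover. The kernel of $G \to I_0$ is $E \oplus P_0$. By (N2) and Schanuel's lemma, $E$ and $(N_0')^*(-s-t)$ agree up to free summands. The second module has no free summand. Neither does $E$, because every map from $E$ to a free module extends to $G$, and $E \subset (x_0,\dots,x_n)G$. Thus $E^* \cong N_0'(s+t)$, and $\tau(E^*) = -s$.
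\end{proof}

For curves in $\PP^3$ with Hartshorne-Rao module $M$, one can take for $N$ the second syzygy module of $M$ (see \cite{rao1}, \cite{MDP}). Then $E^*$ is the second syzygy module of $\Ext^4_R(M,R)$. So Theorem \ref{thm-main} and Proposition \ref{prop-gap} answer \cite[Question 5.5]{MN} in terms of the minimal free resolution of $M$. We work out two cases.

\begin{corollary} \label{cor-curves}
Let $\cL$ be an even liaison class of curves in $\PP^3$ with Hartshorne-Rao module $M \neq 0$.
\begin{itemize}
\item[(a)] Suppose that $M$ is annihilated by all linear forms, and that its first and last non-zero components have degrees $p$ and $q$. Then $\delta(\cL) = q-p$.
\item[(b)] Suppose that $M = R/(f_1,f_2,f_3,f_4)$, where the $f_i$ form a regular sequence of degrees $d_1 \le d_2 \le d_3 \le d_4$. Then $\delta(\cL) = (d_2-d_1)+(d_4-d_3)$.
\end{itemize}
\end{corollary}

\begin{proof}
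We begin with (b). The module $N$ is generated by the Koszul relations $e_{ij} = f_ie_j-f_je_i$, of degrees $d_i+d_j$. All of them except possibly $e_{34}$ have degree $\le d_2+d_4$, and $f_1e_{34}$ and $f_2e_{34}$ are combinations of the others. So $\tau(N) \le d_2+d_4$. On the other hand, the fourth coordinate maps $N$ onto $(f_1,f_2,f_3)$, and it maps the $e_{ij}$ of degree $<d_2+d_4$ into $(f_1)$. Hence $\tau(N) = d_2+d_4$. By the self-duality of the Koszul complex, $E^* \cong N(d_1+d_2+d_3+d_4)$, so $\tau(E^*) = -d_1-d_3$.

In particular, for $M = k(-j)$ we have $\tau(N) = j+2$ and $\tau(E^*) = -j-2$. The value of $\tau$ on a direct sum is the maximum of its values on the summands, and (a) follows.
\end{proof}

\begin{example}
The classes of \cite[Theorem 5.2]{MN} have gap zero. The two classes left open in \cite[Remark 5.3]{MN} have gap one, so they have the Gaeta property. The disjoint union of a line and a plane curve of degree $d$ has a module as in (b), with degrees $1,1,1,d$. Its class has gap $d-1$, so it has the Gaeta property exactly when $d \le 3$. Thus the hypothesis $d \ge 4$ in \cite[Theorem 3.6]{MN} is sharp.
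\end{example}

Next we show that the answer does not change if one considers only smooth connected curves.

\begin{proposition} \label{prop-smooth}
Let $\cL$ be a non-ACM even liaison class of locally Cohen-Macaulay subschemes of codimension two in $\PP^n$, where $3 \le n \le 5$, and assume that $\delta(\cL) \ge 3$. Then for each $m \ge 1$ there is a smooth connected $X \in \cL$ that is minimally linked only to subschemes of height at least $m$.
\end{proposition}

\begin{proof}
For an ideal $I$ in $\cL$ or in the residual class, put
\[
\varepsilon(I) = \max \{ \eta_I(l_2)-\eta_I(l_1)-\eta_I(l_3) \mid s \le l_1<l_2<l_3 \le t-1 \}.
\]
This is a lower bound for the height $h$ of $I$. Consider a minimal link from $I$ to $J$, of degrees $a \le b$. Since $a-h \le s$, Formula (\ref{eq-link}) reads
\[
\eta_J(s+t-1-l) = \eta_I(l) - \chi(l \ge b-h) \qquad \text{for } s \le l \le t-1.
\]
If the value at $l_2$ drops, then so does the value at $l_3$. Hence $\varepsilon(J) \ge \varepsilon(I)$, and it suffices to find a smooth connected $X \in \cL$ with $\varepsilon(I_X) \ge m$.

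Put $q = m+\rk P_0$. The cokernel of a general map $\cO(-s-2)^q \to \cO(-s-1)^{q+n}$ is a vector bundle. Let $\cG$ be its direct sum with the vector bundle $\widetilde{N_0}$, and let $\rho$ be the rank of $\cG$. By Kleiman's Bertini theorem \cite{kleiman}, for $D \gg 0$ a general map $\cO(-D)^{\rho-1} \to \cG$ degenerates along a subscheme $X$ that is empty or of codimension two, and that is smooth outside a set of codimension six in $\PP^n$. So $X$ is smooth, and the cokernel of the map is $\cI_X(h)$, where $h = c_1(\cG)+(\rho-1)D$. Since $\cG$ is not a sum of line bundles, $X$ is not empty. We obtain an exact sequence
\[
0 \to R(-s-2)^q \oplus R(-D)^{\rho-1} \to N_0 \oplus R(-s-1)^{q+n} \to I_X(h) \to 0 .
\]
Thus $X \in \cL$. For large $D$ we have $H^1(\cI_X) \cong H^1(\widetilde{N_0}(-h)) = 0$, so $X$ is connected. Finally, writing $r_l = \rk (P_0)_{\le l}$, we find from (\ref{eq-eta}) that the values of $\eta_{I_X}$ at $s$, $s+1$, $s+2$ are $r_s$, $r_{s+1}+q+n$, $r_{s+2}+n$. Therefore $\varepsilon(I_X) \ge q-r_{s+2} \ge m$.
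\end{proof}

\begin{remark}
In \cite[Remark 3.9]{MN} it is asked whether there is an irreducible curve, not minimal in its class, that is taken by two minimal links to a curve with the same numerical data, including the shift of the module. For integral subschemes the answer is negative, by the criterion of Lazarsfeld and Rao. Indeed, the first link, say from $X$ to $Y$ by forms $f,g$ of degrees $a \le b$, would be minimal for both subschemes. If $X$ is integral, then $f$ is irreducible, so all forms of degree $<b$ in $I_Y$ are multiples of $f$. By Lemmas \ref{lem-criterion} and \ref{lem-eta}(a), every member of the class has non-negative height over $I_X$. That is, $X$ is minimal.
\end{remark}

Our results describe the classes with the Gaeta property and, in codimension two, the terminal members of each class. They do not list the individual members of the remaining classes that are minimally linked to a minimal element. We end by showing that this cannot be decided from the height and the Hilbert function.

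\begin{example}
Let $t=s+3$, and let $\ell,u$ be general linear forms. The ideals
\[
I = \ell^2 I_0 + (g_2) \quad \text{and} \quad I' = \ell \cdot \big(\ell I_0 + (u^2g_1)\big) + (\ell g_2+u^4g_1)
\]
are each obtained from $I_0$ by two basic double links. By Lemma \ref{lem-eta}(b), both $\eta_I$ and $\eta_{I'}$ equal $1$ at $s+1$ and $s+2$, and vanish elsewhere. So $I$ and $I'$ have the same height and the same Hilbert function.

The forms $\ell^2g_1,g_2$ link $I$ to $J_0$, and this link is minimal by (\ref{eq-heights}). In contrast, all forms of degree $\le s+3$ in $I'$ are divisible by $\ell$, so $I'$ has type $(s+2,s+4)$. By (\ref{eq-link}), the residual $J$ in any minimal link of $I'$ has $\eta_J$ equal to $1$ at $s+1$ and to zero elsewhere. Hence $J$ is terminal of height one, and $I'$ is not minimally linked to a minimal element.
\end{example}


\end{document}
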